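\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Su}{\mathsf{S}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\hl}{{\triangleleft}}
\newcommand{\hr}{{\triangleright}}
\newcommand{\goes}{\rightsquigarrow}

\title{Conjugacy of mapping classes of subshifts and outer automorphisms of Thompson's group $V$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the mapping class group of every shift of finite type of positive entropy has undecidable conjugacy problem, and that so does the outer automorphism group of Thompson's group $V$. In both cases one of the two elements can be fixed in advance, and the problem is undecidable in all sufficiently large finitely-generated subgroups. It follows that there is a cyclic extension of $V$ which no algorithm recognizes among the cyclic extensions of $V$, either up to isomorphism or up to commensurability. We also show that every finite subgroup of the mapping class group of an infinite transitive subshift is realized by flow equivalences with a common invariant cross section.
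\end{abstract}

\section{Introduction and main results}

Two subshifts are flow equivalent if some homeomorphism between their suspensions respects the direction of the flow. For irreducible shifts of finite type (SFTs) this relation is well understood: Franks \cite{Fr84} showed that it has a complete invariant which is easy to compute. The self-equivalences of a single SFT $X$ are much less understood. Taken up to isotopy, they form a countable group $\M(X)$, the \emph{mapping class group} of $X$. Boyle and Chuysurichay \cite{BoCh18} proved that for irreducible $X$ this group has decidable word problem. They also began the study of its conjugacy classes, by relating those of ``many (possibly all)'' involutions to actions of $\Z/2\Z$ on SFTs.

A close relative is the outer automorphism group of Thompson's group $V$. Conjugacy is decidable in $V$ itself \cite{Hi74}. The automorphisms of $V$ are described by finite transducers \cite{BCMNO}, and $\Out(V)$ contains large groups of cellular automata and has undecidable order problem \cite{BBCO}. As far as we know, the conjugacy problem has remained open both for $\M(X)$ and for $\Out(V)$. In this paper we show that it is undecidable in both.

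The closest earlier results concern the automorphism group $\Aut(X)$. After Jalonen and Kari \cite{JaKa20} had treated non-reversible cellular automata, Salo \cite{Sa20} proved that conjugacy of automorphisms of a full shift is undecidable, even when arbitrary homeomorphisms of $X$ are allowed as conjugators. Results of this type are now known for the higher-dimensional Thompson groups \cite{Sa20,Sa26}, and Gajardo and Salo \cite{GaSa26} showed that one cannot decide whether an automorphism is conjugate to its inverse.

These theorems do not decide the question for $\M(X)$, because a mapping class permutes the shift orbits of $X$ and does not act on its points. For example, $f$ and $f \circ \sigma$ define the same mapping class, although their dynamics may have nothing in common. A flow equivalence may also stretch different parts of a configuration by different amounts. We deal with this by keeping an aperiodic half-line of the configuration frozen, and using it to recover the position of the origin.

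Our construction takes two techniques from \cite{Sa20}. One is to twist a machine by a cocycle that becomes a coboundary when a program halts. The other is to use commutators, in the manner of Barrington \cite{Ba89}, to stay inside one finitely-generated group. We distinguish the two systems by the asymmetry of heteroclinic connections, an idea from \cite{GaSa26}. Unlike those papers, we do not need the undecidability of periodicity for reversible Turing machines \cite{KaOl08}, since our cocycle only sees correctly initialized computations. This is what allows one of the two elements to be fixed.

\subsection{Main results}

Write $[f] \in \M(X)$ for the class of $f \in \Aut(X)$. Write $\M^\pm(X)$ for the extended mapping class group, in which homeomorphisms need not respect the direction of the flow. We say that \emph{the $n$th program halts} if a fixed Turing machine with $\Sigma^0_1$-complete halting set halts on input $n$.

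\begin{theorem}
\label{thm:Main}
Let $X$ be an SFT of positive entropy. There are a finitely-generated group $G \leq \Aut(X)$, an element $\alpha \in G$, and elements $\beta_n \in G$, computable from $n$ as words in the generators, for which the following conditions on $n$ are equivalent:
\begin{enumerate}
\item the $n$th program halts,
\item $\beta_n = \tau \alpha \tau$ for some involution $\tau \in G$,
\item $[\alpha]$ and $[\beta_n]$ are conjugate in $\M(X)$,
\item $[\alpha]^i$ and $[\beta_n]^j$ are conjugate in $\M^\pm(X)$ for some $i,j \neq 0$,
\item $\alpha^i$ and $\beta_n^j$ are conjugate by a homeomorphism of $X$ for some $i,j \neq 0$.
\end{enumerate}
\end{theorem}

For $k \geq 2$, let $V_k$ be the Higman--Thompson group of prefix replacement homeomorphisms of $\{0,\ldots,k-1\}^\N$, so that $V = V_2$.

\begin{theorem}
\label{thm:Out}
Let $X$ be the full $k$-shift. The group $G$ of Theorem~\ref{thm:Main} admits a homomorphism to $\Aut(V_k)$ with the following property. If the $n$th program does not halt, then no nonzero powers of $\alpha$ and $\beta_n$ have conjugate images in $\Out(V_k)$.
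\end{theorem}

For elements of finite order we prove a realization theorem. It shows in particular that every involution in the mapping class group of an infinite irreducible SFT comes from an action of $\Z/2\Z$ on a flow equivalent system, which is the setting of the classification in \cite{BoCh18}.

\begin{theorem}
\label{thm:Finite}
Let $X$ be an infinite subshift with a dense orbit. Every finite subgroup of $\M(X)$ lifts isomorphically to a group of flow equivalences preserving a cross section.
\end{theorem}

\subsection{Corollaries}

Following \cite{Sa20}, a group has \emph{eventually locally undecidable conjugacy problem} if it has a finite subset such that conjugacy is undecidable in every finitely-generated subgroup containing that subset. In the halting case our conjugator lies in $G$, and in the other case there is no conjugator in the ambient group. So the first two theorems give the following.

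\begin{corollary}
The groups $\M(X)$ and $\M^\pm(X)$, for $X$ an SFT of positive entropy, and the groups $\Out(V_k)$ have eventually locally undecidable conjugacy problem. Each contains an element whose conjugacy class has undecidable membership, even for inputs given by local rules of automorphisms of the shift.
\end{corollary}

Conjugacy in an outer automorphism group governs isomorphism of cyclic extensions. Thus we also obtain a statement about finitely-presented groups.

\begin{corollary}
\label{cor:Iso}
There are a group $\Gamma = V \rtimes \Z$ and a computable sequence of finite presentations of groups $\Gamma_n = V \rtimes \Z$ such that $\Gamma_n \cong \Gamma$ if the $n$th program halts, and $\Gamma_n$ is not abstractly commensurable with $\Gamma$ otherwise.
\end{corollary}

\begin{proof}
Let the generator of $\Z$ act by $\alpha$ in $\Gamma$ and by $\beta_n$ in $\Gamma_n$, through the homomorphism of Theorem~\ref{thm:Out}. Fix a finite presentation of $V$, together with the images of its generators under the generators of $G$ and their inverses. From this finite data and the word for $\beta_n$ we compute a presentation of $\Gamma_n$. If the program halts, the two automorphisms are conjugate, so the groups are isomorphic.

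Since $V$ is infinite and simple, a finite-index subgroup of either group has the form $V \rtimes i\Z$ with $i \geq 1$, and its commutator subgroup is $V$. An isomorphism between two such subgroups therefore restricts to an automorphism of $V$. This automorphism conjugates a nonzero power of $\alpha$ to a nonzero power of $\beta_n$ modulo inner automorphisms, so the program halts.
\end{proof}

\section{Definitions and conventions}

A subshift is a closed subset $X \subset A^\Z$ invariant under $\sigma(x)_i = x_{i+1}$, and $\Aut(X)$ is the group of its homeomorphisms commuting with $\sigma$. Unless another map is named, \emph{orbit} and \emph{periodic} refer to $\sigma$. Up to conjugacy, an SFT is the set of bi-infinite edge paths of a finite directed graph, and we always take it in this form. We write $\Z_5 = \Z/5\Z$.

The \emph{suspension} $\Su X$ is the quotient of $X \times \R$ by $(x,s+1) \sim (\sigma x,s)$, and $[x,s]$ denotes the class of $(x,s)$. The quotient map is a covering. The path components of $\Su X$ are the flow lines, and they correspond to the orbits of $X$. The group $\M^\pm(X)$ consists of the isotopy classes of homeomorphisms of $\Su X$. A \emph{flow equivalence} is a homeomorphism preserving the direction of every flow line, and the classes of these form $\M(X)$. An automorphism $f$ gives the flow equivalence $[x,s] \mapsto [fx,s]$. Isotopic maps permute path components in the same way, so $\M^\pm(X)$ acts on the set of orbits.

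A \emph{half-line} is a set $J \subset \Z$ of the form $(-\infty,a]$ or $[a,\infty)$. A point $p$ is \emph{aperiodic along $J$} if $\sigma^{m_l}p$ converges to a nonperiodic point for some $m_l \in J$ with $|m_l| \to \infty$. In that case $p$ and $\sigma^k p$ can agree on a sub-half-line of $J$ only when $k = 0$.

Let $p,q$ be fixed points of a homeomorphism $f$. We write \emph{$p \goes_f q$ via $y$} if $p$ is an accumulation point of $f^t y$ as $t \to -\infty$, and $q$ is an accumulation point as $t \to +\infty$. We say that $y$ is \emph{anchored} on a half-line $J$ if all $f^t y$, $t \in \Z$, agree on $J$. Then $p$ and $q$ agree with them on $J$ too.

\subsection{Orbit codes}

The following notion lets us treat mapping classes and outer automorphisms together. It is a weak version of the flow codes of \cite{BCE17}.

\begin{definition}
An \emph{orbit code} is a continuous map $\eta : X \to X$ together with a continuous $c : X \to \Z$, such that $\eta(\sigma x) = \sigma^{c(x)}\eta(x)$, and $|c_m(x)| \to \infty$ as $|m| \to \infty$ for every $x$. Here $c_0 = 0$ and $c_{m+1}(x) = c_m(x) + c(\sigma^m x)$ for $m \in \Z$. A permutation of the set of orbits is \emph{coded} if it and its inverse are induced by orbit codes.
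\end{definition}

We have $\eta(\sigma^m x) = \sigma^{c_m(x)}\eta(x)$. If $\sigma^m x = x$ with $m > 0$, then $c_m(x) \neq 0$, so $\eta(x)$ is periodic. Consequently a coded permutation takes nonperiodic orbits to nonperiodic orbits.

\begin{lemma}
\label{lem:Coded}
Every element of $\M^\pm(X)$ acts on orbits by a coded permutation.
\end{lemma}

\begin{proof}
Let $h$ be a homeomorphism of $\Su X$. As $X$ is compact and zero-dimensional, the map $x \mapsto h[x,0]$ lifts to $X \times \R$. By homotopy lifting, $h$ lifts to a continuous map $(x,s) \mapsto (\eta(x), r(x,s))$. The first coordinate does not depend on $s$ because $X$ is totally disconnected.

The images of $(\sigma x,s)$ and $(x,s+1)$ differ by a deck transformation, which is locally constant in $(x,s)$. This gives a continuous $c$ with
\[ \eta(\sigma x) = \sigma^{c(x)}\eta(x), \qquad r(x,m) = r(\sigma^m x,0) + c_m(x). \]
Composing with a lift of $h^{-1}$ gives a lift of the identity, which acts on $\{x\} \times \R$ as a deck transformation. Hence $|r(x,s)| \to \infty$ as $|s| \to \infty$. Since $r(\cdot,0)$ is bounded, $(\eta,c)$ is an orbit code. The same argument applies to $h^{-1}$.
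\end{proof}

Call $f \in \Aut(X)$ \emph{stationary} if every $x$ with $fx = \sigma^k x$ for some $k \neq 0$ is eventually periodic in both directions. The next lemma turns a conjugacy on orbits into an equivariant map on points, as long as an aperiodic half-line stays frozen.

\begin{lemma}
\label{lem:Anchor}
Let $f,g \in \Aut(X)$ with $f$ stationary, and let $\theta$ be a coded permutation such that $\theta g = f\theta$ on orbits. Suppose that $gp = p$ and that $p$ is aperiodic along $J$. Put $K = \{x \in X \mid x_J = p_J\}$. Then there are a continuous $H : K \to X$ and a half-line $J'$ such that
\begin{enumerate}
\item $H(x)$ lies in the $\theta$-image of the orbit of $x$,
\item all points of $H(K)$ agree on $J'$, and $H(p)$ is aperiodic along $J'$,
\item $H(gx) = fH(x)$ whenever $x,gx \in K$.
\end{enumerate}
In particular, if $p \goes_g q$ via a point $y$ anchored on $J$, then $H(p) \goes_f H(q)$ via $H(y)$, which is anchored on $J'$.
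\end{lemma}

\begin{proof}
We treat $J = (-\infty,0]$. The other cases follow by shifting and by symmetry. Let $(\eta,c)$ induce $\theta$, and put $C = \max |c|$. Choose $m_0$ so that $x_{[-m_0,m_0]}$ determines both $c(x)$ and $\eta(x)_{[-C,C]}$. Define $H(x) = \eta(\sigma^{-m_0}x)$, so the first item holds.

For $m \geq m_0$, the word $(\sigma^{-m}x)_{[-m_0,m_0]}$ is the same for all $x \in K$. Therefore
\[ \eta(\sigma^{-m}x) = \sigma^{e_m}H(x), \qquad e_m = -\sum_{l=m_0+1}^m c(\sigma^{-l}p), \]
and all points of $H(K)$ agree on $[e_m-C,e_m+C]$. The sequence $e_m$ moves by steps of size at most $C$, and $|e_m| \to \infty$. So it tends to $+\infty$ or to $-\infty$, and these intervals cover a half-line $J'$ in that direction. If $\sigma^{-m_l}p \to a$ with $m_l \to \infty$ and $a$ nonperiodic, then $\sigma^{e_{m_l}}H(p) \to \eta(a)$, which is nonperiodic. This proves the second item.

Since $\theta g = f\theta$, we have $fH(p) = \sigma^k H(p)$ for some $k$, and $k = 0$ because $f$ is stationary. Now let $x,gx \in K$. Again $fH(x) = \sigma^k H(gx)$ for some $k$. The point $fH(x)$ agrees with $fH(p) = H(p)$ on a sub-half-line of $J'$, and so does $H(gx)$. As $H(p)$ is aperiodic along $J'$, we get $k = 0$.

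The last claim follows from the third item and continuity.
\end{proof}

\section{Conjugacy of mapping classes}

\subsection{The construction}

\paragraph{A reversible rewriting system.}
Fix a deterministic Turing machine $U$ with state set $Q$, a one-way infinite tape, and tape alphabet $\Sigma \supset \{0,1\}$. On input $n$ it starts in state $q_0$ on the first symbol of $1^n0^\infty$. We assume that it never moves off the tape, and that its halting set is $\Sigma^0_1$-complete. Its instructions have the form $\rho = (q,a,q',a',D)$ with $D \in \{\mathrm{left},\mathrm{right}\}$. There is at most one instruction for each $(q,a)$, and $U$ halts when none applies.

We make $U$ reversible by recording its history, as in \cite{Be73}. A \emph{label} is an instruction or the symbol $\bot$. The set $S$ of tape symbols consists of the \emph{plain} symbols $a_h$, the \emph{marked} symbols $(q,a)_h$, and one more symbol $\square$, where $a \in \Sigma$, $q \in Q$ and $h$ is a label. The set $P$ of \emph{heads} consists of $\hl$ and one symbol $\hr_\rho$ for each instruction $\rho$.

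A \emph{configuration} is a word over $S \cup P$ with exactly one head, indexed by a finite or infinite interval. The rewriting rules are
\begin{align}
a_h\;\hl &\;\to\; \hl\;a_h, \\
\hr_\rho\;a_h &\;\to\; a_h\;\hr_\rho, \\
\hr_\rho\;\square\;\square &\;\to\; 0_\rho\;\hl\;\square, \label{eq:Write} \\
(q,a)_h\;\hl\;b_k &\;\to\; a'_h\;(q',b)_k\;\hr_\rho && \text{for } \rho = (q,a,q',a',\mathrm{right}), \\
b_k\;(q,a)_h\;\hl &\;\to\; (q',b)_k\;\hr_\rho\;a'_h && \text{for } \rho = (q,a,q',a',\mathrm{left}).
\end{align}
At most one left-hand side occurs in a configuration. For the head $\hl$ the rule is selected by its left neighbor, and for $\hr_\rho$ by its right neighbor. Likewise at most one right-hand side occurs. For $\hl$ the rule is selected by its right neighbor, and for $\hr_\rho$ by its left neighbor and $\rho$. Each right-hand side determines the left-hand side. Thus the rules define a partial injection $T$ on the configurations over any given interval.

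Given $n$, take the word $1^n00$, label every symbol by $\bot$, mark the first one by $q_0$, and append $\hl\,\square$. Call the result $v_0$. Starting from $v_0\square^\infty$, the head walks left to the marked symbol, performs one step of $U$, walks right, appends a symbol, and repeats. The tape gains a symbol at each step of $U$, so it is always long enough.

The run therefore has the form $v_0\square^\infty, v_1\square^\infty, \ldots$, where the last symbol of $v_t$ is its only $\square$. It is finite if and only if the $n$th program halts. The first configuration has no predecessor, because of the label $\bot$. Hence the words $v_t$ are distinct, and none is a prefix of another.

\begin{lemma}
\label{lem:Prefix}
Let $w$ be a configuration beginning with $v_t$. If $Tw$ is defined, then $v_{t+1}$ exists and $Tw$ begins with it. The configuration $T^{-1}w$ is defined if and only if $t > 0$, and then it begins with $v_{t-1}$.
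\end{lemma}

\begin{proof}
The head is not the last symbol of $v_t$. Both sides of every rule extend at most one symbol to the right of the head, except for the left-hand side of \eqref{eq:Write}, whose additional symbol is $\square$. So a rule that applies to $w$ also applies to $v_t\square^\infty$, and a rule can be undone in $w$ exactly when it can be undone in $v_t\square^\infty$.
\end{proof}

\paragraph{Cells.}
Let
\[ B_0 = (S \times \{\rightarrow,\leftarrow\}) \sqcup (P \times \{+,-\} \times \Z_5) \sqcup \{\#\}, \qquad B = B_0 \times \Z_5 \times \Z_5. \]
We code $B$ inside $X$ by the usual marker method \cite{BoLiRu88}. Since $X$ has positive entropy, some vertex of its graph has two distinct first-return cycles $\mathbf{a},\mathbf{b}$. With $m = |B|-1$, put
\[ W = \{\mathbf{a}^{m+1}\mathbf{b}\,\mathbf{a}^l\mathbf{b}\,\mathbf{a}^{m-l}\mathbf{b} \mid 0 \leq l \leq m\}, \]
and identify $W$ with $B$. These are cycles of equal length at one vertex. No nonempty proper suffix of one is a prefix of another or of itself. Indeed, such an overlap would respect the factorization into first-return cycles, and would end in $\mathbf{b}$. It would then begin with $\mathbf{a}^{m+1}$, which occurs only at the start of each word.

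A \emph{cell} of $x \in X$ is an occurrence of a word of $W$. Distinct cells are disjoint. Rewriting the contents of cells gives a point of $X$ with cells in exactly the same positions. Two cells are \emph{consecutive} if they abut, and a \emph{row} is a maximal sequence of consecutive cells. The three components of a cell are its \emph{symbol}, its \emph{top register} and its \emph{bottom register}. All our automorphisms only rewrite cells.

\paragraph{The automorphisms.}
A cell is a \emph{head} if its symbol is in $P \times \{+,-\} \times \Z_5$. Its \emph{territory} is the maximal sequence of consecutive cells around it in which every other cell has an arrow pointing toward it. Distinct heads have disjoint territories. The symbols of a territory encode a \emph{state} $(w,\pm,d)$, where $w$ is a configuration and $d \in \Z_5$. Registers are not part of the state.

The map $\alpha$ changes the state of every territory by
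\begin{align*}
(w,+,d) &\mapsto \begin{cases} (Tw,+,d) & \text{if $Tw$ is defined,} \\ (w,-,d) & \text{otherwise,} \end{cases} \\
(w,-,d) &\mapsto \begin{cases} (T^{-1}w,-,d) & \text{if $T^{-1}w$ is defined,} \\ (w,+,d+1) & \text{otherwise,} \end{cases}
\end{align*}
and changes nothing else. Reversing time at a dead end is a standard device, see \cite{KaOl08}.

This is a bijection on the states of a territory, and it is given by a local rule near the head. The last cell of a territory never carries $\rightarrow$, and the first never carries $\leftarrow$. So $x$ and $\alpha x$ have the same territories, and $\alpha \in \Aut(X)$. Checking the four cases shows that on states we have
\begin{equation}
\label{eq:Reverse}
\iota\alpha\iota = \alpha^{-1}, \qquad \text{where } \iota(w,\pm,d) = (w,\mp,-d).
\end{equation}

Say that a cell with symbol $\#$ \emph{sees} $(v_t,\pm,d)$ if it is immediately followed by a territory with state $(w,\pm,d)$, where $w$ begins with $v_t$. This just means that one particular word over $B_0$ occurs in consecutive cells starting from that cell.

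Let $\kappa_n$ add $1$ to the top register of every $\#$-cell that sees $(v_0,+,d)$ for some $d$. This is an automorphism, and we define
\[ \beta_n = \kappa_n \circ \alpha. \]
Note that $\alpha$ does not depend on $n$, and that $\beta_n$ acts on symbols exactly as $\alpha$ does.

\subsection{When the program halts}

\begin{lemma}
\label{lem:Halts}
If the $n$th program halts, then $\beta_n = \tau\alpha\tau$ for an involution $\tau \in \Aut(X)$.
\end{lemma}

\begin{proof}
For a $\#$-cell $e$ of $x$, put $\phi_e(x) = d$ if $e$ sees some $(v_t,\pm,d)$, and $\phi_e(x) = 0$ otherwise. There are finitely many words $v_t$, so this value depends only on symbols at bounded distance from $e$. Let $\tau$ replace the top register $b$ of every $\#$-cell $e$ by $\phi_e(x)-b$. This is an involution in $\Aut(X)$.

By Lemma~\ref{lem:Prefix}, the set of states whose configuration begins with some $v_t$ is invariant under $\alpha$ and $\alpha^{-1}$. Within this set, $d$ increases by $1$ when the new state has sign $+$ and begins with $v_0$, and is unchanged otherwise. Hence $\phi_e(\alpha x)-\phi_e(x)$ is exactly the amount that $\kappa_n$ adds at $e$ in the point $\alpha x$.

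The map $\tau\alpha\tau$ acts on symbols as $\alpha$ does, and takes the top register $b$ of $e$ to $b+\phi_e(\alpha x)-\phi_e(x)$. So it equals $\beta_n$.
\end{proof}

\subsection{Finitely many generators}

For a nonempty word $u$ over $B_0$ and $\pi \in \Alt(\Z_5)$, let $g_{u,\pi}$ apply $\pi$ to the top register of every cell at which an occurrence of $u$ in consecutive cells begins.

Let $R$ move the registers of each row along a conveyor belt, as in \cite{KiRo90}. Top registers move one cell to the right and bottom registers one cell to the left. In the last cell of a row the top register moves to the bottom, and in the first cell the bottom register moves to the top. Define
\[ G = \langle \alpha,\; R,\; g_{s,\pi} \mid s \in B_0,\ \pi \in \Alt(\Z_5) \rangle. \]

\begin{lemma}
\label{lem:Gates}
Every $g_{u,\pi}$ belongs to $G$, and a word for it can be computed from $u$ and $\pi$. In particular $\beta_n \in G$ effectively, and the involution of Lemma~\ref{lem:Halts} belongs to $G$.
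\end{lemma}

\begin{proof}
Let $u = u_0 \cdots u_m$. The element $R^{-l}g_{u_l,\pi}R^l$ applies $\pi$ to exactly those registers which, after $l$ steps along the belt, are on top of a cell with symbol $u_l$. This condition does not depend on the contents of any register.

If one element applies $\pi$ under such a condition and another applies $\pi'$ under a second one, their commutator applies $[\pi,\pi']$ under the conjunction. Since $\Alt(\Z_5)$ is perfect, we can effectively build an element applying any $\pi$ under the conjunction of the conditions for $l = 0,\ldots,m$. A register that is on top at all these steps has not passed the end of its row. So the element obtained is $g_{u,\pi}$.

Translations and negation are even permutations of $\Z_5$. The map $\kappa_n$ is a product of five elements $g_{u,\pi}$. The map $\tau$ is negation at the $\#$-cells, followed by one conditional translation for each triple $(v_t,\pm,d)$.
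\end{proof}

\subsection{When the program runs forever}

We show that connections between fixed points can always be reversed for powers of $\alpha$, but not for powers of $\beta_n$.

\begin{lemma}
\label{lem:Symmetric}
Let $f = \alpha^i$ with $i \neq 0$. If $p \goes_f q$ via $y$, then $q \goes_f p$ via some $y'$. If $y$ is anchored on $J$, then $y'$ can be taken anchored on a sub-half-line of $J$.
\end{lemma}

\begin{proof}
The points $f^t y$, $p$ and $q$ have their cells in the same positions. Call a territory of $y$ \emph{active} if $f$ changes its state. We claim that $p$ and $q$ have no head in the cells of an active territory.

Suppose that $p$ has a head in a cell of a territory $E$ of $y$. Choose $t$ so that $f^t y$ agrees with $p$ on a very large neighborhood of that cell. Then this cell is the head of $E$ in $f^t y$, and $f$ can change $E$ only within a distance of it bounded in terms of $i$. In that region $f^{t+1}y$ agrees with $fp = p$, and hence with $f^t y$. So $f$ fixes the state of $E$ in $f^t y$, and therefore also in $y$. The argument for $q$ is the same, and the claim follows.

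Let $\iota'$ be the cellwise map that flips the sign and negates $d$ in any head lying in the cells of an active territory of $y$. By the claim, it fixes $p$ and $q$. Put $y' = \iota' y$. Then
\[ f^t y' = \iota' f^{-t} y \qquad \text{for all } t \in \Z. \]
This holds on active territories by \eqref{eq:Reverse}, and everywhere else both sides equal $y$. By continuity, $q \goes_f p$ via $y'$.

If $y$ is anchored on $J$, shorten $J$ so that it does not cut a cell. Then every $f^t y'$ agrees there with $\iota' p = p$.
\end{proof}

\begin{lemma}
\label{lem:Asymmetric}
Suppose the $n$th program does not halt, and let $g = \beta_n^j$ with $j \geq 1$. There are fixed points $p,q$ of $g$ and a half-line $J$ such that
\begin{enumerate}
\item $p$ and $q$ differ in only one cell, and $p$ is aperiodic along $J$,
\item $p \goes_g q$ via a point anchored on $J$,
\item $q \goes_g p$ does not hold via any point.
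\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ consist of a single row, with cells numbered by $\Z$. The cells $l \leq 0$ have symbol $\#$. Their registers are chosen so that every finite pattern of register values occurs, and cell $0$ has top register $1$. The cells $l \geq 1$ form a territory with state $(v_0\square^\infty,+,0)$. Let $J$ be the half-line occupied by the cells $l < 0$. These cells never change, and $y$ is aperiodic along $J$.

For $t \geq 0$, the territory has state $(v_t\square^\infty,+,0)$ in $\beta_n^t y$, and state $(v_t\square^\infty,-,-1)$ in $\beta_n^{-t-1}y$. The top register of cell $0$ is $1$ in the former point and $0$ in the latter. The configurations $v_t\square^\infty$ are distinct, so the position of the head is unbounded. By compactness there are times $t_l \to \infty$ along which the head tends to infinity and the limits
\[ q = \lim_l \beta_n^{t_l}y, \qquad p = \lim_l \beta_n^{-t_l-1}y \]
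exist. They have no heads, so they are fixed by $\beta_n$, and they differ only in cell $0$. Because they are fixed, the limits do not change when we round the exponents to multiples of $j$. This proves the first two items.

Suppose $q \goes_g p$ via some point $z$. Cell $0$ of $z$ is a $\#$-cell. Along the $\beta_n$-orbit of $z$, its top register is $1$ at some time and $0$ at a later time. Each step adds $0$ or $1$ in $\Z_5$, so it is incremented more than once. Thus the territory beginning at cell $1$ is, at two different times, in a state $(w,+,d)$ with $w$ beginning with $v_0$.

By Lemma~\ref{lem:Prefix}, the $T$-run from the earlier of these configurations must be finite. The territory then goes back and forth along this finite run, so its state is periodic in time. Its head stays in a finite set of cells, and every accumulation point of the orbit has a head. This contradicts the choice of $p$.
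\end{proof}

\begin{lemma}
\label{lem:Stationary}
All powers of $\alpha$ and of $\beta_n$ are stationary.
\end{lemma}

\begin{proof}
Let $f$ be such a power, and suppose $fx = \sigma^k x$ with $k \neq 0$. Then the family of territories of $x$ is invariant under translation by $k$.

If some territory covers all of $\Z$, then $fx$ and $x$ differ in finitely many coordinates. So $x$ is eventually periodic in both directions.

Otherwise every territory is disjoint from its translate, and has length at most $|k|$. The states of the territories then have a common period $N$ in time. Over each such period, each register is translated by a constant. So $f^{5N}x = x$, and $x$ is periodic.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Lemmas~\ref{lem:Halts} and~\ref{lem:Gates} show that (1) implies (2). Clearly (2) implies (3), (4) and (5), and (3) implies (4). Suppose that the $n$th program does not halt. We must rule out (4) and (5).

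Inverting both powers if necessary, assume $j \geq 1$. Put $f = \alpha^i$ and $g = \beta_n^j$, and take $p,q,J$ from Lemma~\ref{lem:Asymmetric}. The relation $\goes_f$ is symmetric by Lemma~\ref{lem:Symmetric}, and $\goes_g$ is not. So (5) fails.

For (4), by Lemma~\ref{lem:Coded} it is enough to prove the following:
\begin{equation}
\label{eq:NoCode}
\text{no coded permutation $\theta$ satisfies $\theta g = f\theta$ on orbits.}
\end{equation}
Suppose that $\theta$ does. Both $f$ and $g$ are stationary by Lemma~\ref{lem:Stationary}. Lemma~\ref{lem:Anchor} gives a map $H$ such that $H(p) \goes_f H(q)$ via a point anchored on a half-line along which $H(p)$ is aperiodic. By Lemma~\ref{lem:Symmetric}, also $H(q) \goes_f H(p)$, via a point anchored on a sub-half-line. The points $H(p)$ and $H(q)$ agree there, so $H(q)$ is aperiodic along it.

Apply Lemma~\ref{lem:Anchor} again, now to $\theta^{-1}$ and the fixed point $H(q)$. We obtain a map $H'$ with
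\[ H'H(q) \goes_g H'H(p). \]
These two points are $\sigma^k q$ and $\sigma^l p$ for some integers $k,l$, and they agree on a half-line along which $\sigma^k q$ is aperiodic. Since $p$ and $q$ differ in finitely many coordinates, $k = l$. Shifting back gives $q \goes_g p$, contrary to Lemma~\ref{lem:Asymmetric}.
\end{proof}

\section{Conjugacy for $\Out(V)$}

Let $A = \{0,\ldots,k-1\}$ and $X = A^\Z$. A \emph{transducer} has finitely many states, and on reading a letter it changes its state and outputs a finite word. It is \emph{synchronizing} if, for some $\ell$, its state after reading at least $\ell$ letters depends only on the last $\ell$ of them.

We use the main theorem of Bleak, Cameron, Maissel, Navas and Olukoya \cite{BCMNO}: the group $\Aut(V_k)$ is the normalizer of $V_k$ in the homeomorphism group of $A^\N$, and every element of this normalizer is computed by a synchronizing transducer.

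Let $h$ be in this normalizer. Call $y \in X$ an \emph{$h$-image} of $x \in X$ if there are a constant $C$ and integers $a_m \to \infty$ such that, for all large $m$, deleting at most $C$ initial letters from $h(x_{[-m,\infty)})$ leaves $y_{[-a_m,\infty)}$.

\begin{lemma}
\label{lem:Transducer}
The $h$-images of $x$ form one orbit, which depends only on the orbit of $x$. This defines an action of $\Out(V_k)$ on the orbits of $X$ by coded permutations.
\end{lemma}

\begin{proof}
Take a synchronizing transducer for $h$. Let $u_i$ be its output on the letter $x_i$ in the state determined by $x_{[i-\ell,i)}$, and put
\[ \eta_h(x) = \cdots u_{-2}u_{-1}\,.\,u_0u_1\cdots, \qquad c(x) = |u_0|. \]
Every accessible cycle of states has nonempty output, since $h$ takes values in $A^\N$. So $\eta_h(x)$ is bi-infinite and $(\eta_h,c)$ is an orbit code. By synchronization, $\eta_h(x)$ is an $h$-image of $x$. Being an $h$-image is clearly unaffected by shifting $x$ or $y$.

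Suppose $y,y'$ are both $h$-images of $x$. Then $y_{[-a_m,\infty)} = y'_{[-a'_m,\infty)}$ for some $a_m,a'_m \to \infty$. If one of the points is periodic, they lie in the same finite orbit. Otherwise $a_m-a'_m$ is eventually constant. Indeed, two different values force both points to be eventually periodic to the right. In that case the coordinates where their maximal periodic tails begin determine $a_m-a'_m$ for large $m$. So again $y$ and $y'$ lie in the same orbit.

Next, $h(x_{[-m,\infty)})$ is a word of bounded length followed by a suffix of $\eta_h(x)$. Applying a synchronizing transducer for another element $h'$ gives a word of bounded length followed by a suffix of $\eta_{h'}(\eta_h(x))$, whose starting coordinate tends to $-\infty$ with $m$. So $\eta_{h'}(\eta_h(x))$ is an $h'h$-image of $x$. We thus have an action of $\Aut(V_k)$ by coded permutations. If $h \in V_k$, then $x$ is an $h$-image of itself, so the action descends to $\Out(V_k)$.
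\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Out}]
Carry out the construction with $\mathbf{a} = 0$ and $\mathbf{b} = 1$. Identify $A^\N$ with the set of $x \in X$ such that $x_i = 1$ for all $i < 0$. Every word of $W$ begins with $0$, so such a point has no cell meeting the negative coordinates. Hence $G$ preserves this set, and acts on $A^\N$.

Let $g \in G$ and $v \in V_k$. Both $g$ and $g^{-1}$ are given by local rules. So on every sufficiently small cylinder, $gvg^{-1}$ agrees with a fixed translation of coordinates outside a bounded prefix. By continuity, it is a prefix replacement on still smaller cylinders, and by compactness it lies in $V_k$. This gives the homomorphism $G \to \Aut(V_k)$.

Moreover, $g(x)$ is a $g$-image of $x$ for every $x \in X$. So the action of Lemma~\ref{lem:Transducer} restricts to the usual action of $G$ on orbits. A conjugacy between nonzero powers of $\alpha$ and $\beta_n$ in $\Out(V_k)$ therefore gives a coded permutation conjugating their actions on orbits. By \eqref{eq:NoCode}, this is impossible if the $n$th program does not halt.
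\end{proof}

\section{Mapping classes of finite order}

The proof of the realization theorem is by averaging the time parameter of the flow.

\begin{proof}[Proof of Theorem~\ref{thm:Finite}]
Let $\Phi \leq \M(X)$ have order $N$, and choose a flow equivalence $F_g$ representing each $g \in \Phi$. Define maps $\Su X \to \R/\Z$ by
\[ \chi_0[x,s] = s, \qquad \chi = \sum_{g \in \Phi} \chi_0 \circ F_g. \]
In the notation of Lemma~\ref{lem:Coded}, $\chi$ lifts to $\sum_g r_g(x,s)$, which is an increasing homeomorphism of $\R$ for each $x$. So we can reparametrize the flow to a continuous flow $\psi$ with $\chi(\psi_t y) = \chi(y)+t$.

For $h \in \Phi$, the map $F_gF_h$ is isotopic to $F_{gh}$. Hence $\chi \circ F_h$ is homotopic to $\chi$, and their difference lifts to a continuous function $u : \Su X \to \R$. Consider the maps
\[ y \mapsto \psi_{-\lambda u(y)}(F_h y), \qquad \lambda \in [0,1]. \]
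In the time coordinate of $\psi$, the lift of such a map along a flow line is a convex combination of an increasing homeomorphism and a translation. On a closed flow line it has degree one, as $F_h$ does. So each map takes flow lines bijectively to flow lines, and permutes them as $F_h$ does. These maps therefore form an isotopy from $F_h$ to a flow equivalence preserving $\chi$.

Let $E$ be the group of flow equivalences that preserve $\chi$ and whose class lies in $\Phi$. Its elements commute with $\psi$, and we have shown that $E \to \Phi$ is onto. An element of the kernel has the form $y \mapsto \psi_{t(y)}y$, where $t(y)$ is the total change of $\chi$ along an isotopy from the identity. The function $t$ is continuous and integer-valued, so it is constant, as $\Su X$ is connected. Thus the kernel is the central subgroup $\langle \psi_1 \rangle$, which is infinite cyclic because $X$ is infinite.

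The transfer $e \mapsto e^N$ is a homomorphism from $E$ to $\langle \psi_1 \rangle$. Write $e^N = \psi_{\mu(e)}$ with $\mu(e) \in \Z$. Then $e \mapsto e \circ \psi_{-\mu(e)/N}$ is a homomorphism that kills $\psi_1$ and does not change isotopy classes. It therefore defines a lift of $\Phi$. The lifted group preserves $N\chi$, so it preserves the cross section $(N\chi)^{-1}(0)$ and commutes with its return map $\psi_{1/N}$.
\end{proof}

\section{Questions}

The element $[\alpha]$ has infinite order, and our method says nothing about algorithms for torsion elements. Theorem~\ref{thm:Finite} places these within the theory of finite group actions on SFTs.

\begin{question}
Let $X$ be an irreducible SFT. Is conjugacy decidable for elements of finite order in $\M(X)$?
\end{question}

All the mapping classes in our reduction preserve the lengths of periodic orbits. At the other extreme are those that stretch them.

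\begin{question}
Is conjugacy decidable for mapping classes under whose iterates the length of every periodic orbit grows exponentially?
\end{question}

Finally, Corollary~\ref{cor:Iso} separates isomorphism from non-commensurability, but we do not know whether our invariant is visible in the geometry of the groups.

\begin{question}
Is quasi-isometry decidable among the cyclic extensions of $V$?
\end{question}

\end{document}
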